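\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\va}{{\vec a}}
\newcommand{\vf}{{\mathbf f}}
\newcommand{\Fao}{\mathcal{F}_{\va,\omega}}
\newcommand{\Hao}{\mathcal{H}_{\va,\omega}}
\newcommand{\Qzero}{\mathcal{Q}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Card}{{\rm Card}\,}
\newcommand{\flip}{\textnormal{\textsc{flip}}}

\begin{document}

\title{Pirillo's theorem in dimension $d$ without periodicity}
\author{Claude}
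\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $d$-dimensional Pirillo theorem of Labb\'e and Reutenauer recognizes
Christoffel graphs, among fully periodic subgraphs of the hypercubic lattice, by
the fact that flipping them amounts to translating them. We remove the
periodicity and we replace the flip by an arbitrary finite modification. The
role of translation is played by indistinguishability: each finite pattern is
created as many times as it is destroyed. For fully periodic graphs the two
notions agree. For every subgroup $K$ of $\Z^d$, we show that the $K$-invariant
graphs which are indistinguishable from their flip are, up to complementing some
directions, the Christoffel graphs whose normal vector has its entries in a
totally ordered abelian group. Our main result describes all indistinguishable
pairs on $\Z^d/K$: each of them is obtained by local rules from one such graph
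and its flip. This proves a conjecture of Barbieri and Labb\'e, and it solves
their problem of classifying the indistinguishable asymptotic pairs on $\Z^d$.
\end{abstract}

\section{Introduction}

This article is about a rigidity property of discrete lines and hyperplanes.
They can be modified locally without changing the number of occurrences of any
pattern, and we show that every configuration of $\Z^d$ with this property comes
from one of them.

The first result of this kind is due to Pirillo \cite{Pir01}: the words $amb$
and $bma$ are conjugate exactly when $amb$ is a Christoffel word. Labb\'e and
Reutenauer \cite{LR15} extended it to subgraphs of $\Z^d$ which are invariant
under a subgroup $K$. The exchange of the two letters becomes a \emph{flip} of
the edges incident to $K$, and conjugation becomes translation. They assume that
$K$ has finite index, that it contains $(1,\ldots,1)$, and that the edges of the
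graph incident to $K$ are those which leave $K$.

For aperiodic objects, Barbieri, Labb\'e and Starosta \cite{BLS21} found that
conjugation should be replaced by \emph{indistinguishability}, a notion coming
from Gibbs theory \cite{BGMMT21}. They classified all indistinguishable pairs on
$\Z$. In higher dimension, the strongest result known to us is that of Barbieri
and Labb\'e \cite[Theorem B]{BL25}: an indistinguishable pair on $\Z^d$ which is
uniformly recurrent and satisfies a \emph{flip condition} is a pair of
characteristic Sturmian configurations. Two problems are left open in their
introduction. They conjecture that, without uniform recurrence, one obtains only
limits of Sturmian pairs. They also ask for a description of the pairs which do
not satisfy the flip condition.

We remove all of these hypotheses. To do so, we keep the definition of
Christoffel graphs of \cite{LR15}, but we take the entries of the normal vector
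in any totally ordered abelian group. Theorem~\ref{thm:flip} states that, for an
arbitrary subgroup $K$, these graphs are the only ones which are
indistinguishable from their flip, up to complementing the edges in some
directions. It contains the theorem of Labb\'e and Reutenauer
(Corollary~\ref{cor:periodic}) and it implies the conjecture of Barbieri and
Labb\'e (Corollary~\ref{cor:conjecture}). Our main result,
Theorem~\ref{thm:main}, allows any finite alphabet and any finite modification.
It says that two asymptotic configurations of $\Z^d/K$ are indistinguishable if
and only if, along each coset of some cyclically ordered subgroup, they are the
right-continuous and the left-continuous versions of the same step function. For
$K=0$ this answers the second problem (Corollary~\ref{cor:derived}).

Cyclically ordered groups, and their description as quotients of totally ordered
groups, go back to Rieger; see \cite{Fuc63}. The approximation of cyclic orders
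by rotations, which we use in Lemma~\ref{lem:limit}, is also known \cite{BS18}.
Our task is to extract such an order from the counting of patterns. The
induction which does this is modelled on the series and parallel reductions of
graph theory.

Section~\ref{sec:basic} recalls the flip and indistinguishability. Christoffel
graphs over ordered groups and step pairs are defined in
Section~\ref{sec:graphs}, and Section~\ref{sec:sufficiency} proves that they
have the expected property. For the converse, we construct an ordered group in
Section~\ref{sec:rings}. We apply it to the flip in Section~\ref{sec:flip} and
to arbitrary modifications in Section~\ref{sec:main}. The consequences for
Sturmian configurations are drawn in Section~\ref{sec:sturmian}. An appendix
treats the flip in Cayley graphs of noncommutative groups.

\section{Flips and indistinguishable pairs}\label{sec:basic}

We write $[P]$ for the number which is $1$ if the statement $P$ is true and $0$
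otherwise. Except in the appendix, $G$ is a finitely generated abelian group,
that is, a group of the form $\Z^d/K$.

\subsection{The flip}

Let $d\geq1$ and let $\bE_d=\{(u,u+e_i): u\in\Z^d,\ 1\leq i\leq d\}$. Given a
subgroup $K$ of $\Z^d$, let $\Qzero$ be the set of edges of $\bE_d$ with at
least one end in $K$. The \emph{flip} of $M\subseteq\bE_d$ is the symmetric
difference
\[
\flip(M)=M\mathbin{\triangle}\Qzero .
\]
The edges of $M\cap\Qzero$ are the \emph{legs} of $M$. A $K$-invariant set $M$
has \emph{outgoing legs} if $(0,e_i)\in M$ and $(-e_i,0)\notin M$ for all $i$.
Here is the main theorem of \cite{LR15}; the map $\Fao$ and the graph $\Hao$ are
recalled in Section~\ref{sec:Hao}.

\begin{theorem}[Labb\'e, Reutenauer]\label{thm:LR}
Suppose that $K$ has finite index and contains $(1,\ldots,1)$. Let $M$ be
$K$-invariant with outgoing legs. Then $\flip(M)$ is a translate of $M$ if and
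only if $M=\Hao$ for some integers $0<a_i<\omega$ such that $K=\Ker\Fao$.
\end{theorem}

\begin{remark}\rm
When the index is infinite, the equation $\flip(M)=M+t$ no longer describes
discrete hyperplanes. Take $d=2$, $K=0$ and $t=(1,1)$. For $i=1,2$, put the edge
$(0,e_i)+nt$ in $M$ exactly when $n\geq0$, and the edge $(-e_i,0)+nt$ exactly
when $n<0$. From each other orbit of edges under $\Z t$, take everything or
nothing. Then $\flip(M)=M+t$, although the edges and nonedges between
$e_1,2e_1,3e_1,\ldots$ spell an arbitrary infinite word.
\end{remark}

\subsection{Indistinguishable pairs}

A \emph{configuration} is a map $x:G\to\Sigma$, where $\Sigma$ is a finite
alphabet. For a finite set $S\subseteq G$, the \emph{pattern} of shape $S$ at
$g$ is
\[
x_S(g)=(x(g+s))_{s\in S}\in\Sigma^S .
\]
Thus $x_S$ is again a configuration. A \emph{local rule} is a map of the form
$x\mapsto\Phi\circ x_S$, where $\Phi$ is a function defined on $\Sigma^S$. Two
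configurations $x,y$ are \emph{asymptotic} if they differ at finitely many
points. In this case $x_S$ and $y_S$ are asymptotic too.

\begin{definition}[\cite{BLS21,BL25}]\label{def:indist}
Two configurations $x,y$ are \emph{indistinguishable} if they are asymptotic and
if, for every finite $S\subseteq G$ and every $p\in\Sigma^S$,
\[
\sum_{g\in G}\big([x_S(g)=p]-[y_S(g)=p]\big)=0 .
\]
\end{definition}

This property is preserved when the same local rule is applied to $x$ and $y$.
We identify a $K$-invariant set $M\subseteq\bE_d$ with the configuration
$m=(m_1,\ldots,m_d):\Z^d/K\to\{0,1\}^d$ given by
\[
m_i(u+K)=[(u,u+e_i)\in M],
\]
and we denote by $m'$ the configuration of $\flip(M)$. Occurrences of patterns
in such graphs are therefore always counted modulo $K$. The next lemma shows
that Definition~\ref{def:indist} extends the condition of Theorem~\ref{thm:LR}.

\begin{lemma}\label{lem:finite}
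If $G$ is finite, then $x$ and $y$ are indistinguishable if and only if $y$ is a
translate of $x$.
\end{lemma}

\begin{proof}
A translation preserves the number of occurrences of each pattern. Conversely,
the pattern $x_G(0)$ must be equal to $y_G(t)$ for some $t$, which means that
$x(s)=y(t+s)$ for all $s$.
\end{proof}

\section{Christoffel graphs over ordered groups}\label{sec:graphs}

\subsection{Scales and windings}

A \emph{scale} $(\Lambda,\omega)$ is a totally ordered abelian group $\Lambda$
with an element $\omega>0$ such that every element of $\Lambda$ lies between two
multiples of $\omega$. We denote by $\lfloor\lambda\rfloor$ the integer $n$ such
that $n\omega\leq\lambda<(n+1)\omega$, and we put
$\lceil\lambda\rceil=-\lfloor-\lambda\rfloor$. Intervals are taken in $\Lambda$.
The quotient $\Lambda/\omega\Z$, which we identify with $[0,\omega[$, should be
pictured as a circle.

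\begin{definition}[Winding]
A \emph{winding} in $G$ is a scale $(\Lambda,\omega)$ together with a
homomorphism $\phi:\Lambda\to G$ whose kernel is $\omega\Z$.
\end{definition}

We do not require $\phi$ to be onto. A winding thus endows a subgroup of $G$
with a cyclic order. The group $\Lambda$ of a winding is finitely generated and
torsion-free, hence free abelian.

\subsection{The graph $\Hao$}\label{sec:Hao}

Let $(\Lambda,\omega)$ be a scale and let $\va=(a_1,\ldots,a_d)\in\Lambda^d$. We
assume that $0<a_i<\omega$ for all $i$ and that $a_1,\ldots,a_d,\omega$ generate
$\Lambda$. Write $u\cdot\va=\sum u_ia_i$, and let
$\Fao:\Z^d\to\Lambda/\omega\Z$ send $u$ to $u\cdot\va\bmod\omega$.

\begin{definition}[Christoffel graph]
The \emph{Christoffel graph} of normal vector $\va$ and width $\omega$ is
\[
\Hao=\{(u,v)\in\bE_d:\Fao(u)<\Fao(v)\},
\]
where the values of $\Fao$ are compared in $[0,\omega[$.
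\end{definition}

This graph is invariant under $K=\Ker\Fao$, and its flip is always taken with
respect to this subgroup. Since $\Fao$ is onto, there is a surjective winding
$\phi:\Lambda\to\Z^d/K$ with $\phi(a_i)=e_i+K$. We call it \emph{the winding of}
$\Hao$.

For $\Lambda=\Z$ and $\omega$ dividing $\sum a_i$, we recover the definition of
\cite{LR15}. (Coprimality is required here of $a_1,\ldots,a_d,\omega$ together,
and Theorem~\ref{thm:LR} should be read in this way, so as to allow for instance
$\va=(2,2,2)$ and $\omega=3$.) For $\Lambda\subset\R$ and $\omega=\sum a_i$, we
get the standard discrete hyperplanes with a real normal vector. Nonarchimedean
orders give further graphs. For example, order $\Lambda=\Z^2$ lexicographically
and let $a_1=(1,1)$, $a_2=(1,0)$ and $\omega=a_1+a_2$. On the horizontal axis,
edges and nonedges then alternate, except for a single pair of consecutive
nonedges.

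\begin{lemma}\label{lem:intervals}
For all $u\in\Z^d$ and all $i$,
\begin{align*}
(u,u+e_i)\in\Hao&\iff\Fao(u)\in[0,\omega-a_i[,\\
(u,u+e_i)\in\flip(\Hao)&\iff\Fao(u)\in\,]0,\omega-a_i].
\end{align*}
\end{lemma}

\begin{proof}
The value $\Fao(u+e_i)$ is $\Fao(u)+a_i$ if $\Fao(u)<\omega-a_i$, and it is
$\Fao(u)+a_i-\omega$ otherwise. This gives the first line. The second follows,
because the edge is in $\Qzero$ exactly when $\Fao(u)\in\{0,\omega-a_i\}$.
\end{proof}

\subsection{Step pairs}

By Lemma~\ref{lem:intervals}, the flip only changes the side on which some
intervals are closed. We now allow any finite number of intervals, and several
circles.

\begin{definition}[Step pair]
Let $\phi$ be a winding in $G$. Two asymptotic configurations $x,y$ form a
\emph{step pair along} $\phi$ if the following holds for each $g\in G$. There
are \emph{breakpoints} $\cdots<\lambda_{-1}<\lambda_0<\lambda_1<\cdots$, forming
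a nonempty finite union of classes modulo $\omega$, and letters $c_j$, such that
for all $j\in\Z$
\begin{equation}\label{eq:step}
x(g+\phi(\lambda))=c_j\ \text{ for }\lambda\in[\lambda_j,\lambda_{j+1}[,
\qquad
y(g+\phi(\lambda))=c_j\ \text{ for }\lambda\in\,]\lambda_j,\lambda_{j+1}].
\end{equation}
\end{definition}

If $x$ and $y$ agree on the coset $g+\phi(\Lambda)$, then all the $c_j$ are
equal. Hence a step pair is given by a step function on finitely many cosets of
$\phi(\Lambda)$ and by an arbitrary letter on each of the other cosets.

\section{Flipping preserves the patterns}\label{sec:sufficiency}

This short section contains the easy implication of both theorems.

\begin{lemma}\label{lem:stable}
The image of a step pair along $\phi$ under a local rule is a step pair along
$\phi$.
\end{lemma}

\begin{proof}
The form \eqref{eq:step} is kept when a class of breakpoints is added. For the
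pair $(x_S,y_S)$ and the point $g$, we may thus use the union of the breakpoints
of $(x,y)$ at the points $g+s$, $s\in S$. Composing with $\Phi$ only changes the
letters $c_j$.
\end{proof}

\begin{proposition}\label{prop:sufficiency}
Every step pair is indistinguishable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stable}, $(x_S,y_S)$ is a step pair. Fix a coset
$g+\phi(\Lambda)$, and let $n$ be the number of classes of breakpoints. On this
coset, $x_S$ and $y_S$ agree outside of the $n$ distinct points
$g+\phi(\lambda_1),\ldots,g+\phi(\lambda_n)$. At these points $x_S$ reads
$c_1,\ldots,c_n$ and $y_S$ reads $c_0,\ldots,c_{n-1}$. Since
$\lambda_n=\lambda_0+\omega$, we have $c_n=c_0$. So each coset contributes $0$
to the sum in Definition~\ref{def:indist}.
\end{proof}

\begin{corollary}\label{cor:sufficiency}
The graphs $\Hao$ and $\flip(\Hao)$ form a step pair along the winding of
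$\Hao$. In particular, they are indistinguishable.
\end{corollary}

\begin{proof}
For $g=0$, Lemma~\ref{lem:intervals} gives \eqref{eq:step} with the breakpoints
$\{0,-a_1,\ldots,-a_d\}+\omega\Z$. For $g=\phi(\mu)$, subtract $\mu$ from these
breakpoints.
\end{proof}

\section{Balanced rings}\label{sec:rings}

We now associate a winding with any indistinguishable pair. We work with all the
local rules at once, in a setting which can later be passed to quotients of $G$.

\subsection{Definition and first properties}

For $X\subseteq G$, let $X^+=\{g^+:g\in X\}$ and $X^-=\{g^-:g\in X\}$ be two
disjoint copies of $X$, and let $X^\pm$ be their union. For $f:G^\pm\to\Z$ and
$h\in G$, define the \emph{jump} $Df:G\to\Z$ and the \emph{translate} $\tau_hf$
by
\[
Df(g)=f(g^+)-f(g^-),\qquad \tau_hf(g^\pm)=f((g-h)^\pm).
\]
We identify a subset of $G^\pm$ with its indicator function. We denote by
$\delta_g$ the indicator function of the point $g$ of $G$.

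\begin{definition}[Balanced ring]
A \emph{balanced ring} on $G$ is a set $R$ of functions $G^\pm\to\Z$, each
taking finitely many values, such that:
\begin{enumerate}[\rm(R1)]
\item $R$ contains the constants, and $\Phi(f_1,\ldots,f_n)\in R$ for all
$f_1,\ldots,f_n\in R$ and all maps $\Phi:\Z^n\to\Z$;
\item $\tau_hf\in R$ for all $f\in R$ and $h\in G$;
\item for all $f\in R$, the jump $Df$ has finite support and $\sum_gDf(g)=0$.
\end{enumerate}
\end{definition}

By (R1), $R$ is closed under sums and products and contains the level sets of
its elements. If $x,y$ are indistinguishable, the functions
\[
f(g^+)=\Phi(x_S(g)),\qquad f(g^-)=\Phi(y_S(g)),
\]
where $S$ is finite and $\Phi:\Sigma^S\to\Z$, form a balanced ring $R(x,y)$.
Indeed, (R1) and (R2) follow by enlarging and translating $S$, and (R3) is
Definition~\ref{def:indist}.

One may think of $g$ as an arrow from $g^-$ to $g^+$. The next lemma says that
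these arrows close up into cycles when we look at them through finitely many
functions of $R$.

\begin{lemma}\label{lem:cycles}
Let $\vf=(f_1,\ldots,f_n)$ be a tuple of elements of a balanced ring and let
$E=\{g:\vf(g^+)\neq\vf(g^-)\}$. There is a permutation $\pi$ of $E$, without
fixed points, such that $\vf(g^+)=\vf(\pi(g)^-)$ for all $g\in E$.
\end{lemma}

\begin{proof}
The set $E$ is finite. By (R3) applied to the set $\{\vf=v\}$, each vector $v$
appears equally often in the families $(\vf(g^+))_{g\in E}$ and
$(\vf(g^-))_{g\in E}$. This gives $\pi$. It has no fixed point by the definition
of $E$.
\end{proof}

Given a winding $\phi$ and $0<\lambda<\omega$, we define the \emph{arc}
\[
I_\lambda=\phi\big([0,\lambda[\big)^+\cup\phi\big(\,]0,\lambda]\big)^-
\subseteq G^\pm .
\]
Its jump is $\delta_0-\delta_{\phi(\lambda)}$. The ring of a Christoffel graph
contains all arcs, which has the following consequence.

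\begin{lemma}\label{lem:localrule}
Every step pair along the winding of $\Hao$ is the image of
$(\Hao,\flip(\Hao))$ under a local rule.
\end{lemma}

\begin{proof}
Let $R=R(\Hao,\flip(\Hao))$. For $\lambda\in\Lambda$, define $\chi_\lambda$ by
\[
\chi_\lambda(\phi(\mu)^+)=\lfloor\mu\rfloor-\lfloor\mu-\lambda\rfloor,
\qquad
\chi_\lambda(\phi(\mu)^-)=\lceil\mu\rceil-\lceil\mu-\lambda\rceil .
\]
Then $\chi_\omega=1$, and $\chi_\lambda=I_\lambda$ for $0<\lambda<\omega$. Since
$\chi_{\lambda+\nu}=\chi_\lambda+\tau_{\phi(\lambda)}\chi_\nu$, the elements
$\lambda$ such that $\chi_\lambda\in R$ form a subgroup. It contains $\omega$,
and it contains each $\omega-a_i$ by Lemma~\ref{lem:intervals}. So it is
$\Lambda$.

Now identify the letters with integers and take $g=0$ in \eqref{eq:step}, with
$n$ classes of breakpoints. The function equal to $x$ on $G^+$ and to $y$ on
$G^-$ is
$\sum_{j=1}^nc_j\,\tau_{\phi(\lambda_j)}\chi_{\lambda_{j+1}-\lambda_j}$. It
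belongs to $R$, which is the claim.
\end{proof}

\subsection{The canonical winding}\label{sec:canonical}

Let $R$ be any balanced ring on $G$. We look for arcs among the functions of $R$
whose jump has the right form. Let
\[
L=\{h\in G: Df=\delta_0-\delta_h\text{ for some }f\in R\}.
\]
If $Df=\delta_0-\delta_h$ and $Df'=\delta_0-\delta_k$, then
\begin{equation}\label{eq:concat}
D(f+\tau_hf')=\delta_0-\delta_{k+h},\qquad
D(-\tau_{-h}f)=\delta_0-\delta_{-h}.
\end{equation}
Hence $L$ is a subgroup. By (R2), if $\delta_g-\delta_k$ is the jump of an
element of $R$, then $k-g\in L$.

Let $\Lambda$ be the set of the restrictions to $L^\pm$ of the functions
$f\in R$ such that $Df=\delta_0-\delta_h$ for some $h$. We write $\lambda$ for
an element of $\Lambda$, and $f_\lambda$ when we view it as a function. The
element $h$ is determined by $f_\lambda$; we denote it by $\phi(\lambda)$.
Define a law, an order and an element $\omega$ by
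\begin{equation}\label{eq:law}
f_{\mu+\lambda}=f_\lambda+\tau_{\phi(\lambda)}f_\mu,\qquad
\lambda\leq\mu\iff f_\lambda\leq f_\mu\text{ on }L^\pm,\qquad
f_\omega=1 .
\end{equation}
By \eqref{eq:concat} and the identity $\tau_h\tau_k=\tau_{k+h}$, the set
$\Lambda$ is a group and $\phi$ is a homomorphism from $\Lambda$ onto $L$. The
neutral element is the zero function, and
$f_{-\lambda}=-\tau_{-\phi(\lambda)}f_\lambda$. The element $\omega$ is central,
since $f_{\lambda+n\omega}=f_{n\omega+\lambda}=f_\lambda+n$.

\begin{lemma}\label{lem:twovalues}
Let $\lambda\in\Lambda$ and $h=\phi(\lambda)$. If $h=0$, then $f_\lambda$ is
constant. If $h\neq0$, there is an integer $n$ such that
\[
f_\lambda(0^-)=f_\lambda(h^+)=n,\qquad f_\lambda(0^+)=f_\lambda(h^-)=n+1,
\]
and $f_\lambda$ takes no other value.
\end{lemma}

\begin{proof}
Let $f\in R$ extend $f_\lambda$, with $Df=\delta_0-\delta_h$. If $h\neq0$,
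Lemma~\ref{lem:cycles} applied to $f$ gives the displayed equalities. In both
cases, let $k\in L\setminus\{0,h\}$ and choose $f'\in R$ with
$Df'=\delta_0-\delta_k$. Apply Lemma~\ref{lem:cycles} to $(f,f')$, for which
$E=\{0,h,k\}$. Since $\pi(k)\neq k$, we obtain
\[
f(k^-)=f(k^+)=f(\pi(k)^-)\in\{f(0^-),f(h^-)\}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:canonical}
The pair $(\Lambda,\omega)$ is a scale and $\phi$ is a winding with image $L$.
For $0<\lambda<\omega$, the function $f_\lambda$ is the indicator function of
$I_\lambda$ in $L^\pm$.
\end{proposition}

We call $\phi$ the \emph{canonical winding} of $R$.

\begin{proof}
1. By \eqref{eq:law}, the partial order $\leq$ is preserved by adding an element
on the right. By Lemma~\ref{lem:twovalues}, each $f_\lambda$ is everywhere
nonnegative or everywhere nonpositive. Thus $\lambda-\mu$ is always comparable
with $0$, and the order is total. Each $\lambda$ lies between two multiples of
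$\omega$ because $f_\lambda$ is bounded. The same lemma gives
$\Ker\phi=\omega\Z$.

2. Let $0<\lambda<\omega$ and $h=\phi(\lambda)$. Then $h\neq0$ and
$0\leq f_\lambda\leq1$, so that $n=0$ in Lemma~\ref{lem:twovalues}. This gives
the required values at $0^\pm$ and $h^\pm$. Any other element of $L$ is
$k=\phi(\mu)$ with $0<\mu<\omega$ and $\mu\neq\lambda$, and it satisfies
$f_\lambda(k^+)=f_\lambda(k^-)$. If $\mu<\lambda$, then
$f_\lambda(k^-)\geq f_\mu(k^-)=1$. If $\mu>\lambda$, then
$f_\lambda(k^+)\leq f_\mu(k^+)=0$.

3. It remains to see that $\Lambda$ is abelian. Since $G$ is abelian, we have
$\lambda+\mu=\mu+\lambda+c(\lambda,\mu)\omega$ for some integer
$c(\lambda,\mu)$. By \eqref{eq:law},
\[
c(\lambda,\mu)=(f_\mu-\tau_{\phi(\lambda)}f_\mu)
-(f_\lambda-\tau_{\phi(\mu)}f_\lambda),
\]
so $|c(\lambda,\mu)|\leq2$ for all $\lambda,\mu$ by Lemma~\ref{lem:twovalues}.
As $\omega$ is central, $c(n\lambda,\mu)=n\,c(\lambda,\mu)$ for all $n\geq1$.
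Hence $c(\lambda,\mu)=0$.
\end{proof}

\section{Pirillo's theorem for an arbitrary subgroup}\label{sec:flip}

For $J\subseteq\{1,\ldots,d\}$, let $\bE_d^J$ be the set of all edges
$(u,u+e_j)$ with $j\in J$. Passing from $M$ to $M\mathbin{\triangle}\bE_d^J$
exchanges edges and nonedges in the directions of $J$. This operation commutes
with the flip. It is induced by a permutation of the alphabet $\{0,1\}^d$, so it
preserves indistinguishability.

\begin{theorem}\label{thm:flip}
Let $K$ be any subgroup of $\Z^d$ and let $M\subseteq\bE_d$ be $K$-invariant.
Then $M$ and $\flip(M)$ are indistinguishable if and only if
\[
M=\Hao\mathbin{\triangle}\bE_d^J
\]
for some $J\subseteq\{1,\ldots,d\}$ and some Christoffel graph $\Hao$ with
$\Ker\Fao=K$. In this case, $J$ is empty if and only if $M$ has outgoing legs.
\end{theorem}

\begin{proof}
The condition is sufficient by Corollary~\ref{cor:sufficiency}. The last
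sentence holds because $\Hao$ has outgoing legs.

Suppose that $m$ and $m'$ are indistinguishable. Let $G=\Z^d/K$ and
$s_i=e_i+K$. The functions $m_i$ and $m_i'$ differ exactly on $\{0,-s_i\}$, and
the sum of $m_i-m_i'$ over $G$ is zero. Hence $s_i\neq0$ and
$m_i(0)\neq m_i(-s_i)$. After complementing the directions of
$J=\{i:m_i(0)=0\}$, we may assume that $M$ has outgoing legs.

Consider the canonical winding of $R=R(m,m')$. The function equal to $m_i$ on
$G^+$ and to $m_i'$ on $G^-$ belongs to $R$, and its jump is
$\delta_0-\delta_{-s_i}$. Therefore $L$ contains each $s_i$, so that $L=G$, and
this function is $f_{b_i}$ for some $b_i\in\Lambda$ with $\phi(b_i)=-s_i$. Its
set of values is $\{0,1\}$, so $0<b_i<\omega$.

Let $a_i=\omega-b_i$. Then $0<a_i<\omega$ and $\phi(a_i)=s_i$. It follows that
$a_1,\ldots,a_d,\omega$ generate $\Lambda$ and that $\phi(\Fao(u))=u+K$ for all
$u$. In particular $\Ker\Fao=K$. By Proposition~\ref{prop:canonical}, we have
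$m_i(u+K)=1$ if and only if $\Fao(u)\in[0,b_i[$. By Lemma~\ref{lem:intervals},
$M=\Hao$.
\end{proof}

In finite index, we obtain Theorem~\ref{thm:LR} without its hypotheses on
$(1,\ldots,1)$ and on the legs.

\begin{corollary}\label{cor:periodic}
Let $K$ have finite index and let $M$ be $K$-invariant. Then $\flip(M)$ is a
translate of $M$ if and only if $M=\Hao\mathbin{\triangle}\bE_d^J$ for some $J$
and some integers $0<a_i<\omega$ such that $K=\Ker\Fao$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:finite} and Theorem~\ref{thm:flip}. The free abelian group
$\Lambda$ contains $\omega\Z$ with finite index, so it is isomorphic to $\Z$ as
an ordered group.
\end{proof}

\section{Pirillo's theorem for an arbitrary modification}\label{sec:main}

For the flip, functions with jump $\delta_0-\delta_h$ were given to us. In
general we have to find some. Moreover, $L$ may be a proper subgroup, and the
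canonical winding may have to be enlarged. Throughout this section, $R$ is a
balanced ring on $G$ and $L$ is the image of its canonical winding.

\begin{definition}
A winding $\phi$ in $G$ \emph{integrates} $R$ if, for all $\lambda>0$,
\begin{equation}\label{eq:integrate}
f(\phi(\lambda)^+)-f(0^+)=\sum_{0<\mu\leq\lambda}Df(\phi(\mu))
\qquad\text{for all }f\in R .
\end{equation}
\end{definition}

The sum has finitely many nonzero terms, since each point of $G$ has finitely
many preimages in a bounded interval. Subtracting the last term gives the
equivalent form
\begin{equation}\label{eq:integrate2}
f(\phi(\lambda)^-)-f(0^+)=\sum_{0<\mu<\lambda}Df(\phi(\mu))
\qquad\text{for all }f\in R .
\end{equation}
Property \eqref{eq:integrate} is \emph{additive}: if it holds for $\lambda$ and
for $\lambda'$, it holds for $\lambda+\lambda'$. To see this, add the equation
for $\lambda$ and $f$ to the equation for $\lambda'$ and
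$\tau_{-\phi(\lambda)}f$.

Our goal is to integrate $R$. The next lemma says that the canonical winding
does so along short arcs.

\begin{lemma}\label{lem:short}
Let $\phi$ be the canonical winding of $R$ and let $0<2\lambda\leq\omega$. Then
$I_\lambda$, as a subset of $G^\pm$, belongs to $R$, and \eqref{eq:integrate}
holds for $\lambda$.
\end{lemma}

\begin{proof}
Let $h=\phi(\lambda)$ and let $f\in R$ extend $f_\lambda$, with
$Df=\delta_0-\delta_h$. Let $g\notin L$. The jump of $f$ vanishes at $g$ and at
$g+h$. We claim that $f(g^+)=f((g+h)^+)$.

Suppose not. The set $B=\{\tau_gf\geq1\}$ has jump $\delta_g-\delta_{g+h}$. The
set $C=\{f=f(g^+)\}$ contains both points $g^\pm$ and neither of the points
$(g+h)^\pm$, and its jump vanishes outside of $\{0,h\}$. So the jump of
$B\cap C$ is $1$ at $g$ and vanishes outside of $\{g,0,h\}$. Its values at $0$
and $h$ lie in $\{-1,0,1\}$, and their sum is $-1$ by (R3). Thus
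$D(B\cap C)=\delta_g-\delta_k$ with $k\in\{0,h\}$. Then $k-g\in L$, which
contradicts $g\notin L$.

By the claim, $f=\tau_hf$ outside of $L^\pm$. On $L^\pm$, the functions $f$ and
$\tau_hf$ take their values in $\{0,1\}$, and their sum $f_{2\lambda}$ is at most
$f_\omega=1$. Hence $I_\lambda=\{f>\tau_hf\}$, and this set belongs to $R$.

Finally, let $f'$ be any element of $R$. Condition (R3) for the product of $f'$
and $I_\lambda$ reads
\[
f'(0^+)+\sum_{0<\mu<\lambda}Df'(\phi(\mu))-f'(h^-)=0,
\]
which is \eqref{eq:integrate2}.
\end{proof}

We now produce nonzero elements of $L$, first by a counting argument.

\begin{lemma}\label{lem:count}
If $G=\Z^r$ and if some $f\in R$ has a nonzero jump, then $L\neq0$.
\end{lemma}

\begin{proof}
By (R3) we have $r\geq1$. Choose an integer $c$ such that the support of $Df$
lies in $[-c,c]^r$. For $N\geq1$, let $\vf$ be the tuple of the functions
$\tau_gf$, $g\in\{1,\ldots,N\}^r$. The set $E=\{g:\vf(g^+)\neq\vf(g^-)\}$ has at
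most $(N+2c)^r$ elements. Consider the level sets $A_v=\{\vf=v\}\in R$.

The $N^r$ jumps $D\tau_gf$ are linearly independent, because the ring of Laurent
polynomials in $r$ variables has no zero divisors. Each of them is a linear
combination of the jumps $DA_v$. So at least $N^r$ of the $DA_v$ are nonzero. On
the other hand, a point of $E$ lies in the support of exactly two of the $DA_v$,
and any other point lies in none. Hence some nonzero $DA_v$ has a support of
size at most $2(N+2c)^r/N^r$, which is less than $3$ for large $N$.

This jump has values in $\{-1,0,1\}$ and sum zero. It is thus
$\delta_g-\delta_k$ with $g\neq k$, and $k-g\in L$.
\end{proof}

\begin{lemma}\label{lem:cases}
Let $T$ be the torsion subgroup of $G$. At least one of the following holds:
\begin{enumerate}[\rm(a)]
\item there is $t\in T$ such that $f(0^+)=f(t^-)$ for all $f\in R$;
\item there is $t\in T\setminus\{0\}$ such that $\tau_tf=f$ for all $f\in R$;
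\item $L\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) and (b) fail. Let $t\in T\setminus\{0\}$. For some $f\in R$,
the set $\{\tau_{-t}f\neq f\}$ is nonempty. It belongs to $R$, so by (R3) it is
not contained in $G^-$. Thus $f((g+t)^+)\neq f(g^+)$ for some $g$, and
$\tau_{-g}f$ separates $0^+$ from $t^+$. Since (a) fails, $R$ also separates
$0^+$ from each $t^-$ with $t\in T$. As $T$ is finite, an intersection of level
sets gives a set $U\in R$ such that
\[
U\cap T^\pm=\{0^+\}.
\]

The $T$-invariant functions of $R$ form a balanced ring $\bar R$ on the free
abelian group $G/T$. It contains $\sum_{t\in T}\tau_tU$, whose jump at $0$ is
$1$. By Lemma~\ref{lem:count}, the canonical winding $\bar\phi$ of $\bar R$, with
scale $(\bar\Lambda,\bar\omega)$, has a nonzero image. So there is
$\lambda\in\,]0,\bar\omega[$. Replacing $\lambda$ by $\bar\omega-\lambda$ if
needed, we have $2\lambda\leq\bar\omega$. There are finitely many
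$\mu\in\,]0,\lambda[$ such that the coset $\bar\phi(\mu)$ meets the support of
$DU$. Replacing $\lambda$ by the smallest of them if there is one, we may assume
that there is none.

Let $I\subseteq G^\pm$ be the preimage of the arc $I_\lambda$ of $(G/T)^\pm$. It
belongs to $R$ by Lemma~\ref{lem:short} applied to $\bar R$. The jump of
$I\cap U$ is equal to $\delta_0$ on $T$. On the cosets $\bar\phi(\mu)$ with
$0<\mu<\lambda$, it is equal to $DU$, hence to $0$. It is nonpositive on the
coset $\bar\phi(\lambda)$, and it vanishes on all other cosets. By (R3), it is
$\delta_0-\delta_h$ for some $h$ in the coset $\bar\phi(\lambda)$. This proves
(c).
\end{proof}

\begin{proposition}\label{prop:integrate}
Every balanced ring on a finitely generated abelian group $G$ is integrated by
some winding.
\end{proposition}

\begin{proof}
If the statement failed for $G$, there would be a subgroup $N$, maximal among
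those such that it fails for $G/N$. Replacing $G$ by $G/N$, we may thus assume
that the statement holds for every quotient of $G$ by a nonzero subgroup. We go
through the cases of Lemma~\ref{lem:cases}.

\medskip
(a) Take $\Lambda=\Z$ and $\phi(n)=nt$, and let $\omega$ be the order of $t$.
The hypothesis is \eqref{eq:integrate2} for $\lambda=1$. We conclude by
additivity.

\medskip
(b) Since $\Z t$ is finite, $R$ is also a balanced ring on $G/\Z t$. There it is
integrated by a winding $\bar\phi$, with scale $(\Lambda,\omega)$. As $\Lambda$
is free abelian, $\bar\phi$ lifts to a homomorphism $\phi:\Lambda\to G$. The
kernel of $\phi$ is contained in $\omega\Z$, and $\phi(\omega)\in\Z t$ has a
finite order $n$. So $\phi$ is a winding with scale $(\Lambda,n\omega)$.
Equation \eqref{eq:integrate} is the same for $\phi$ and for $\bar\phi$.

\medskip
(c) Let $\phi$ be the canonical winding, and consider the subgroup
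\[
\Lambda_0=\{\lambda\in\Lambda: n|\lambda|<\omega\text{ for all }n\geq1\}.
\]

(c1) Suppose that $\Lambda\neq\Lambda_0+\omega\Z$. Take an element outside of
$\Lambda_0+\omega\Z$. Reducing it or its opposite modulo $\omega$, we find
$\lambda\notin\Lambda_0$ with $0<2\lambda\leq\omega$. The multiples of $\lambda$
are unbounded, so every positive element of $\Lambda$ is a finite sum of
elements of $]0,\lambda]$. By Lemma~\ref{lem:short} and additivity, $\phi$
integrates $R$.

(c2) Suppose that $\Lambda=\Lambda_0+\omega\Z$. Then $\phi$ restricts to an
isomorphism from $\Lambda_0$ onto $L$, which makes $L$ a totally ordered group.
We order each coset $\bar g=g+L$ by letting $k<l$ when $l-k>0$ in $L$. Since
$L\neq0$, a coset has no least and no greatest element. If $\lambda\in\Lambda_0$
is positive, then $2\lambda<\omega$ and $]0,\lambda]\subseteq\Lambda_0$. So
Lemma~\ref{lem:short}, applied to the translates of $f\in R$, gives
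\begin{equation}\label{eq:line}
f(k^+)-f(g^+)=\sum_{l\in\bar g,\ g<l\leq k}Df(l)
\qquad\text{whenever }k\in\bar g\text{ and }g<k .
\end{equation}

We now contract each coset to a single arrow. Since $Df$ has finite support,
\eqref{eq:line} shows that $f(k^+)$ has a constant value $\bar f(\bar g^+)$ for
all large enough $k\in\bar g$, and a constant value $\bar f(\bar g^-)$ for all
small enough $k\in\bar g$. This defines a function $\bar f$ on $(G/L)^\pm$, and
\[
D\bar f(\bar g)=\sum_{l\in\bar g}Df(l).
\]
The map $f\mapsto\bar f$ commutes with the operations in (R1) and (R2). Hence
the functions $\bar f$ form a balanced ring on $G/L$. As $L\neq0$, this ring is
integrated by a winding $\bar\phi$, with scale $(\bar\Lambda,\bar\omega)$. Let
\[
\Lambda'=\{(\nu,g)\in\bar\Lambda\times G:\bar\phi(\nu)=\bar g\},\qquad
\omega'=(\bar\omega,0),\qquad \phi'(\nu,g)=g .
\]
We order the group $\Lambda'$ lexicographically: first by $\nu$, then by the
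order of the coset $\bar\phi(\nu)$. Then $(\Lambda',\omega')$ is a scale and
$\Ker\phi'=\omega'\Z$, so $\phi'$ is a winding in $G$.

We check \eqref{eq:integrate} for $\phi'$ and a positive element $(\nu,g)$. If
$\nu=0$, it is a case of \eqref{eq:line}. If $\nu>0$, we split the sum according
to whether the first coordinate is $0$, lies in $]0,\nu[$, or is $\nu$. By
\eqref{eq:line}, and by \eqref{eq:integrate2} for $\bar\phi$, the three parts
are
\begin{align*}
\sum_{l\in L,\ l>0}Df(l)&=\bar f(\bar0^+)-f(0^+),\\
\sum_{0<\mu<\nu}D\bar f(\bar\phi(\mu))&=\bar f(\bar g^-)-\bar f(\bar0^+),\\
\sum_{l\in\bar g,\ l\leq g}Df(l)&=f(g^+)-\bar f(\bar g^-).
\end{align*}
Their total is $f(g^+)-f(0^+)$. Thus $\phi'$ integrates $R$.
\end{proof}

We can now state and prove the main result. It makes no assumption on $K$, on
the alphabet, on the recurrence of the configurations, or on the finite set
where they differ.

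\begin{theorem}[\bf General Pirillo's theorem]\label{thm:main}
Let $K$ be any subgroup of $\Z^d$ and let $x,y$ be two distinct asymptotic
configurations of $G=\Z^d/K$. The following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $x$ and $y$ are indistinguishable;
\item $x$ and $y$ form a step pair along some winding in $G$;
\item there are a Christoffel graph $\Hao\subseteq\bE_r$, for some $r\geq1$, and
an injective homomorphism $\iota:\Z^r/\Ker\Fao\to G$ such that, for each
$g\in G$, the configurations
\[
u\mapsto x(g+\iota(u))\qquad\text{and}\qquad u\mapsto y(g+\iota(u))
\]
are the images of $\Hao$ and $\flip(\Hao)$ under a common local rule, which may
depend on $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Proposition~\ref{prop:integrate}, some winding $\phi$
integrates $R(x,y)$. Identify the letters with integers and fix $g\in G$. The
function defined by $f(u^+)=x(g+u)$ and $f(u^-)=y(g+u)$ belongs to $R(x,y)$. As
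breakpoints $\lambda_j$, take the multiples of $\omega$ and the elements
$\lambda$ such that $Df(\phi(\lambda))\neq0$. Let $c_j=f(\phi(\lambda_j)^+)$. For
$\lambda_j<\lambda\leq\lambda_{j+1}$, equation \eqref{eq:integrate2} for
$\lambda-\lambda_j$ and $\tau_{-\phi(\lambda_j)}f$ gives
$f(\phi(\lambda)^-)=c_j$. If moreover $\lambda<\lambda_{j+1}$, the jump at
$\phi(\lambda)$ vanishes, so $f(\phi(\lambda)^+)=c_j$ as well. This is
\eqref{eq:step}.

(ii)$\Rightarrow$(iii). We have $\phi(\Lambda)\neq0$, since otherwise
\eqref{eq:step} would give $x=y$. Choose nonzero generators $h_1,\ldots,h_r$ of
$\phi(\Lambda)$, and let $a_i\in\,]0,\omega[$ be such that $\phi(a_i)=h_i$. Then
$a_1,\ldots,a_r,\omega$ generate $\Lambda$. The map $e_i\mapsto h_i$ induces an
injective homomorphism $\iota$ from $\Z^r/\Ker\Fao$ to $G$, and $\phi$ is the
winding of $\Hao$ followed by $\iota$. So the two configurations in (iii) form a
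step pair along the winding of $\Hao$, and Lemma~\ref{lem:localrule} applies.

(iii)$\Rightarrow$(i). By Corollary~\ref{cor:sufficiency} and
Lemma~\ref{lem:stable}, $x$ and $y$ form a step pair along the winding of $\Hao$
followed by $\iota$. We conclude with Proposition~\ref{prop:sufficiency}.
\end{proof}

\section{Sturmian configurations}\label{sec:sturmian}

In this section $K=0$, and we translate our results into the language of
\cite{BL25}. A vector $\alpha\in\,]0,1[^d$ is \emph{totally irrational} if
$1,\alpha_1,\ldots,\alpha_d$ are linearly independent over $\mathbb{Q}$. The
\emph{characteristic Sturmian pair} $(c_\alpha,c'_\alpha)$ of such a slope is
given, for $u\in\Z^d$, by
\begin{equation}\label{eq:sturmian}
c_\alpha(u)=\sum_{i=1}^d\big(\lfloor u\cdot\alpha+\alpha_i\rfloor
-\lfloor u\cdot\alpha\rfloor\big),\qquad
c'_\alpha(u)=\sum_{i=1}^d\big(\lceil u\cdot\alpha+\alpha_i\rceil
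-\lceil u\cdot\alpha\rceil\big).
\end{equation}
We call \emph{Sturmian limit} a pointwise limit of a sequence of such pairs. All
these pairs differ on the same set $F=\{0,-e_1,\ldots,-e_d\}$, so the Sturmian
limits are the \'etale limits considered in \cite{BL25}.

For a Christoffel graph $\Hao$, we define $c_\va$ and $c'_\va$ by
\eqref{eq:sturmian}, with $\va$ in place of $\alpha$ and with the floor and
ceiling of the scale $(\Lambda,\omega)$.

\begin{lemma}\label{lem:limit}
Suppose that $\Fao$ is injective, and let $m,m'$ be the configurations of $\Hao$
and of its flip.
\begin{enumerate}[\rm(i)]
\item We have $c_\va=\sum_i(1-m_i)$ and $c'_\va=\sum_i(1-m'_i)$. Conversely,
$(m,m')$ is the image of $(c_\va,c'_\va)$ under a local rule.
\item The pair $(c_\va,c'_\va)$ is a Sturmian limit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:intervals}, the $i$-th terms of the two sums in
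\eqref{eq:sturmian} are $1-m_i(u)$ and $1-m'_i(u)$. The same lemma shows that
$a_j\geq a_i$ implies $m_j\leq m_i$ and $m'_j\leq m'_i$. Hence, with
$p_i=\Card\{j:a_j\geq a_i\}$, we have $m_i=[c_\va<p_i]$ and
$m'_i=[c'_\va<p_i]$.

(ii) Let $P=\{(u,k)\in\Z^d\times\Z:u\cdot\va+k\omega>0\}$. Write $P$ as an
increasing union of finite sets $P_n$, each containing $(0,1)$ and all the
vectors $(e_i,0)$ and $(-e_i,1)$. If the origin were in the convex hull of
$P_n$, it would be a convex combination of $P_n$ with rational coefficients.
Clearing denominators, a nonempty sum of positive elements of $\Lambda$ would be
zero, which is absurd. So some real linear form is positive on $P_n$. Since
$(0,1)\in P_n$, we may write it $(u,k)\mapsto u\cdot\alpha+k$. The suitable
vectors $\alpha$ form a nonempty open subset of $]0,1[^d$, in which we choose a
totally irrational vector $\alpha^{(n)}$.

Let $u\neq0$ and $k=\lfloor u\cdot\va\rfloor$. As $\Fao$ is injective, both
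$(u,-k)$ and $(-u,k+1)$ are in $P$. Therefore $k<u\cdot\alpha^{(n)}<k+1$ for
large $n$, and $u\cdot\alpha^{(n)}$ has the same floor and the same ceiling as
$u\cdot\va$. This is also true for $u=0$. Thus $c_{\alpha^{(n)}}\to c_\va$ and
$c'_{\alpha^{(n)}}\to c'_\va$.
\end{proof}

With the normalization of \cite{BL25}, two configurations
$x,y:\Z^d\to\{0,\ldots,d\}$ satisfy the \emph{flip condition} if they differ
exactly on $F$, if $x$ maps $F$ bijectively onto the alphabet with $x(0)=0$, and
if $y=x-1\bmod(d+1)$ on $F$. It is observed in \cite{BL25} that Sturmian limits
are indistinguishable and satisfy this condition. The converse is the conjecture
mentioned in the introduction; the case $d=1$ is \cite[Theorem B]{BLS21}.

\begin{corollary}\label{cor:conjecture}
For every $d\geq1$, an indistinguishable pair on $\Z^d$ which satisfies the flip
condition is a Sturmian limit.
\end{corollary}

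\begin{proof}
Let $p_i=x(-e_i)$, so that $\{p_1,\ldots,p_d\}=\{1,\ldots,d\}$. Put
$m_i=[x<p_i]$ and $m'_i=[y<p_i]$. Then $m$ and $m'$ are indistinguishable, and
\[
x=\sum_i(1-m_i),\qquad y=\sum_i(1-m'_i).
\]
Since $x(0)=0$, $y(0)=d$ and $y(-e_j)=p_j-1$, we have
$m_i-m'_i=\delta_0-\delta_{-e_i}$. So $m$ is a graph with outgoing legs and $m'$
is its flip for $K=0$. By Theorem~\ref{thm:flip}, this graph is some $\Hao$ with
$\Fao$ injective. By Lemma~\ref{lem:limit}, $(x,y)=(c_\va,c'_\va)$ is a Sturmian
limit.
\end{proof}

The next result shows that every indistinguishable pair on $\Z^d$ is derived
from a Sturmian limit. For $d=1$, a description by substitutions is given in
\cite[Theorem C]{BLS21}. Recall that $x$ is \emph{uniformly recurrent} if, for
each pattern occurring in $x$, finitely many translates of its set of
occurrences cover $\Z^d$.

\begin{corollary}\label{cor:derived}
Let $x\neq y$ be indistinguishable configurations of $\Z^d$. There are an
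injective homomorphism $\iota:\Z^r\to\Z^d$, with $1\leq r\leq d$, and a Sturmian
limit $(c,c')$ on $\Z^r$ such that, for each $g\in\Z^d$, the configurations
$u\mapsto x(g+\iota(u))$ and $u\mapsto y(g+\iota(u))$ are the images of $c$ and
$c'$ under a common local rule.

If $x$ is uniformly recurrent, one can take $r=d$ and
$(c,c')=(c_\alpha,c'_\alpha)$ with $\alpha$ totally irrational.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, take for $h_1,\ldots,h_r$ a basis of
$\phi(\Lambda)\subseteq\Z^d$. Then $\Fao$ is injective, and the first assertion
follows from Lemma~\ref{lem:limit}.

Suppose that $x$ is uniformly recurrent, and let $\phi$ be the canonical winding
of $R(x,y)$. By Lemma~\ref{lem:count}, $L\neq0$, so there are elements $\lambda$
with $0<2\lambda\leq\omega$. For each of them, $I_\lambda\in R(x,y)$ by
Lemma~\ref{lem:short}. Hence $\phi([0,\lambda[)$ contains all the occurrences in
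$x$ of some pattern $x_S(0)$, and finitely many translates of
$\phi([0,\lambda[)$ cover $\Z^d$. This has two consequences. First, $L$ has
finite index, hence rank $d$. Second, two terms of the sequence
$(\phi(n\lambda))_{n\geq0}$ lie in the same translate, so that
$n\lambda-\mu\in\omega\Z$ for some $n\geq1$ and some $\mu$ with
$|\mu|<\lambda$. As $n\lambda-\mu>0$, we get $(n+1)\lambda>\omega$.

Therefore $\Lambda_0=0$, in the notation of the proof of
Proposition~\ref{prop:integrate}. We are in case (c1), so $\phi$ integrates
$R(x,y)$ and can be used in the proof of Theorem~\ref{thm:main}. Moreover
$\Lambda$ is archimedean. By H\"older's theorem (an archimedean totally ordered
group embeds in $\R$ as an ordered group, see \cite{Fuc63}), we may assume that
$\Lambda\subset\R$ and $\omega=1$. Then $\va$ is a real vector, and it is
totally irrational because $\Fao$ is injective.
\end{proof}

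\section{Appendix: Noncommutative groups}

The proof of Theorem~\ref{thm:main} uses commutativity in several places, and we
make no claim about it for other groups. The characterization of the flip, on
the other hand, holds in every Cayley graph.

Let $G$ be any group, still written additively, with nonzero generators
$s_1,\ldots,s_d$. We keep Definition~\ref{def:indist}, with
$x_S(g)=(x(g+s))_{s\in S}$. A set $M$ of labelled edges $(g,g+s_i)$ is coded by
the functions $m_i(g)=[(g,g+s_i)\in M]$. Its flip changes $m_i$ at $0$ and at
$-s_i$. It has outgoing legs if $m_i(0)=1$ and $m_i(-s_i)=0$ for all $i$.

A \emph{right winding onto} $G$ is a surjective homomorphism
$\phi:\Lambda\to G$ with kernel $\omega\Z$, where $\Lambda$ is a group with a
total order invariant under addition on the right, $\omega>0$ is central, and
every element lies between two multiples of $\omega$. This is the usual
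description of a circular order on $G$ by a central extension; see for instance
\cite{CG20}, where the left-invariant convention is used.

\begin{theorem}
Let $M$ have outgoing legs. Then $M$ and $\flip(M)$ are indistinguishable if and
only if there is a right winding $\phi$ onto $G$ such that each $m_i$ is the
indicator function of $\phi([0,b_i[)$, where $b_i\in\,]0,\omega[$ and
$\phi(b_i)=-s_i$.
\end{theorem}

\begin{proof}
Suppose that $m$ and $m'$ are indistinguishable. With the summands in the order
in which we wrote them, the construction of $R(m,m')$, Lemma~\ref{lem:cycles}
and Section~\ref{sec:canonical} do not use commutativity, except for step 3 in
the proof of Proposition~\ref{prop:canonical}. Steps 1 and 2 give a right
winding onto $L$ such that $f_\lambda=I_\lambda$ for $0<\lambda<\omega$. The
function equal to $m_i$ on $G^+$ and to $m'_i$ on $G^-$ has jump
$\delta_0-\delta_{-s_i}$, and its set of values is $\{0,1\}$. So $L=G$, and this
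function is $I_{b_i}$.

Conversely, suppose that $m$ has the stated form. Then $m'_i$ is the indicator
function of $\phi(\,]0,b_i])$. Let $s=\phi(\sigma)$. The map
$\lambda\mapsto\lambda+\sigma$ is an increasing bijection of $\Lambda$ which
commutes with the addition of $\omega$. Hence the functions
$\lambda\mapsto m_i(\phi(\lambda)+s)$ and $\lambda\mapsto m'_i(\phi(\lambda)+s)$
have the form \eqref{eq:step}, with breakpoints
$\{-\sigma,b_i-\sigma\}+\omega\Z$. Taking the union of these breakpoints over
all $i$ and all $s\in S$, we see that $(m_S,m'_S)$ satisfies \eqref{eq:step} for
$g=0$. As $\phi$ is onto, the count in the proof of
Proposition~\ref{prop:sufficiency} shows that $m$ and $m'$ are
indistinguishable.
\end{proof}

\end{document}
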